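\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{restated}{Theorem~\ref{t:spare}}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\less}{\setminus}
\newcommand{\dfn}[1]{\textsl{#1}}

\title{A short proof of the Dominating Hadwiger's Conjecture\\ for $2K_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique minor is dominating if its branch sets can be ordered so that each of their vertices has a neighbor in every earlier branch set. The Dominating Hadwiger's Conjecture predicts such a minor of order $\chi(G)$ in every graph $G$. It is now known to be false in general, but Song and Tibbetts [arXiv:2510.12567] established it for $2K_2$-free graphs. We give a short, self-contained proof of their theorem. The idea is to prove more: unless $G$ is a join of single vertices and $5$-cycles, the minor can be chosen to miss a vertex. In the inductive step, this spare vertex becomes the center of a new branch set.
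\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and write $\chi(G)$, $\alpha(G)$ and $\overline G$ for the chromatic number, independence number and complement of a graph $G$. The neighborhood of a vertex $v$ is $N_G(v)$, and $N_G[v]:=N_G(v)\cup\{v\}$. Deleting a vertex or a set of vertices $X$ from $G$ leaves the graph $G\less X$. A set $X$ \dfn{dominates} a set $Y$ if each vertex of $Y$ has a neighbor in $X$. The \dfn{join} of disjoint graphs is formed by adding all edges between different ones. We put $[k]:=\{1,\dots,k\}$.\medskip

A graph is \dfn{$2K_2$-free} if no four of its vertices induce exactly two disjoint edges. Following Illingworth and Wood~\cite{IW24}, a \dfn{dominating $K_t$ minor} in $G$ is a sequence $(T_1,\dots,T_t)$ of disjoint non-empty vertex sets, called \dfn{branch sets}, such that each $T_i$ induces a connected subgraph and dominates $T_j$ for all $j>i$. Let $h_d(G)$ be the largest $t$ for which such a sequence exists; the graph with no vertices has $h_d=\chi=0$. Hadwiger~\cite{Had43} conjectured that every graph $G$ has a $K_{\chi(G)}$ minor, and Illingworth and Wood asked whether the following stronger statement holds.

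\begin{conj}[Dominating Hadwiger's Conjecture~\cite{IW24}]\label{c:dHC}
For every graph $G$, we have $h_d(G)\ge\chi(G)$.
\end{conj}

This is true when $\chi(G)\le4$~\cite{IW24} and when $\chi(G)=5$~\cite{D4CT}. Scully and Song~\cite{SS25} verified it for several classes of graphs with $\alpha(G)\le2$. However, Illingworth and Steiner~\cite{IS26} recently presented counterexamples with $\alpha(G)=2$, and a counterexample to Hadwiger's Conjecture itself appears in~\cite{OAI26}. Our subject is the following positive result.

\begin{thm}[Song and Tibbetts~\cite{ST25}]\label{t:main}
If $G$ is $2K_2$-free, then $h_d(G)\ge\chi(G)$.
\end{thm}

The proof in~\cite{ST25}, the only earlier one we know of, uses induced banners to determine, over nine claims, the structure of a minimum counterexample around an induced $C_5$. It also needs a variant of a theorem of Song and Thomas~\cite{ST17} on graphs with forbidden holes. We avoid all of this by strengthening the induction hypothesis.\medskip

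Call $G$ \dfn{basic} if every component of $\overline G$ is $K_1$ or $C_5$. Since $C_5$ is self-complementary, this says that $G$ is the join of zero or more copies of $K_1$ and $C_5$, which we call its \dfn{parts}. For any edge $ab$ of $C_5$, the sequence
\begin{equation}\label{e:C5}
\big(V(C_5)\less\{a,b\},\ \{a\},\ \{b\}\big)
\end{equation}
is a dominating $K_3$ minor. In a join, chromatic numbers add and dominating clique minors can be concatenated. Hence every basic graph $G$ has $h_d(G)\ge\chi(G)$, and Theorem~\ref{t:main} follows from the next result.

\begin{thm}\label{t:spare}
If $G$ is $2K_2$-free and not basic, then $h_d(G\less z)\ge\chi(G)$ for some $z\in V(G)$.
\end{thm}

The proof, given in Section~\ref{s:main}, has two steps and uses no outside results. If $\alpha(G)\ge3$, we delete a maximum independent set and build a new branch set from the spare vertex that induction provides. If $\alpha(G)\le2$, then $\overline G$ has no cycle shorter than five, and we greedily pair off the non-neighbors of one vertex with other vertices.\medskip

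Some of the ingredients are borrowed. The scheme of deleting a $k$-colorable set that supplies $k$ branch sets is used throughout~\cite{ST25}, and before that in Micu's proof~\cite{Micu05} of Hadwiger's Conjecture for $2K_2$-free graphs. The minor~\eqref{e:C5} also occurs in~\cite{ST25}. Growing a dominating branch set from an independent set goes back to Duchet and Meyniel~\cite{DM82}. Lemma~\ref{l:star} below is proved by a standard private neighbor argument; see~\cite{BT90,CGTT90} for related results on domination in $P_5$-free and $2K_2$-free graphs.

\section{Proof of Theorem~\ref{t:spare}}\label{s:main}

We first show how to turn a spare vertex into a branch set.

\begin{lem}\label{l:star}
Let $I$ be a maximal independent set in a $2K_2$-free graph $G$, and let $y\in V(G)\less I$. Then there is a set $S\subseteq N_G(y)\cap I$ with $|S|\le2$ such that $S\cup\{y\}$ dominates $V(G)\less(I\cup\{y\})$.
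\end{lem}

\begin{proof}
Let $U:=V(G)\less(I\cup N_G[y])$, and consider any $u\in U$. As $I$ is maximal, $y$ has a neighbor $a\in I$ and $u$ has a neighbor $b\in I$. Then $ua$ or $yb$ is an edge, since otherwise $\{y,a,u,b\}$ induces $2K_2$. Hence $N_G(y)\cap I$ dominates $U$.

Let $S$ be a minimal subset of $N_G(y)\cap I$ that dominates $U$. It remains to show that $|S|\le2$, so suppose that $s_1,s_2,s_3\in S$ are distinct. By minimality, for each $i\in[2]$ some $u_i\in U$ has $s_i$ as its only neighbor in $S$. If $u_1u_2\notin E(G)$, then $\{u_1,s_1,u_2,s_2\}$ induces $2K_2$. If $u_1u_2\in E(G)$, then $\{u_1,u_2,y,s_3\}$ induces $2K_2$. Both are impossible.
\end{proof}

Recall the statement to be proved.

\begin{restated}
If $G$ is $2K_2$-free and not basic, then $h_d(G\less z)\ge\chi(G)$ for some $z\in V(G)$.
\end{restated}

\begin{proof}
Take a counterexample $G$ with as few vertices as possible, and let $t:=\chi(G)$. Thus no dominating $K_t$ minor in $G$ misses a vertex. Each proper induced subgraph of $G$ is basic or satisfies the conclusion of the theorem, so
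\begin{equation}\label{e:ind}
h_d(G')\ge\chi(G')\quad\text{for every proper induced subgraph $G'$ of $G$.}
\end{equation}
In particular, $\chi(G\less z)\le h_d(G\less z)<t$ for every vertex $z$. Since $G$ is not $(t-1)$-colorable,
\begin{equation}\label{e:crit}
\text{each $G\less z$ has a $(t-1)$-coloring, and all of its colors appear on $N_G(z)$.}
\end{equation}

\begin{claim}\label{alpha}
$\alpha(G)\le2$.
\end{claim}

\begin{proof}
Suppose that $I$ is a maximal independent set with $|I|\ge3$. Then $\chi(G\less I)\ge t-1$.

Assume first that $G\less I$ is not basic. By the choice of $G$, there is a vertex $y\notin I$ such that $G\less(I\cup\{y\})$ has a dominating $K_{t-1}$ minor $(T_2,\dots,T_t)$. With $S$ as in Lemma~\ref{l:star}, the sequence $(S\cup\{y\},T_2,\dots,T_t)$ is a dominating $K_t$ minor. It misses the non-empty set $I\less S$, a contradiction.

So $G\less I$ is basic. Fix $z\in I$ and color $G\less z$ as in~\eqref{e:crit}. All neighbors of $z$ lie in $G\less I$, and different parts of $G\less I$ share no color. Hence $z$ has at least $\chi(P)$ neighbors in each part $P$. If $P=C_5$, then two of these neighbors, say $a$ and $b$, are adjacent, and $z$ has a neighbor in all three sets in~\eqref{e:C5}. Concatenate these minors and the one-vertex parts, and append $\{z\}$. This gives a dominating clique minor of order $\chi(G\less I)+1\ge t$ that misses $I\less\{z\}$, again a contradiction.
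\end{proof}

Let $H:=\overline G$. By Claim~\ref{alpha}, $H$ has no triangle. It has no $4$-cycle either, because such a cycle would be induced and give a $2K_2$ in $G$. Moreover, $H$ has no vertex of degree one. Indeed, if $N_H(u)=\{z\}$, then in any coloring of $G\less z$ the color of $u$ is used on no other vertex, and so does not appear on $N_G(z)$, contrary to~\eqref{e:crit}.

\begin{claim}\label{sequence}
For some $d\ge2$ there are distinct vertices $v,x_1,\dots,x_d,y_0,y_1,\dots,y_d$ such that, in $H$,
\begin{itemize}
\item[(a)] the neighbors of $v$ are exactly $x_1,\dots,x_d$;
\item[(b)] $y_0y_1$ and $x_1y_1,\dots,x_dy_d$ are edges;
\item[(c)] for each $i\in[d]$, the vertices $x_i$ and $y_{i-1}$ are non-adjacent and have no common neighbor except possibly $y_i$.
\end{itemize}
\end{claim}

\begin{proof}
Adjacency and distance in this proof refer to $H$. As $G$ is not basic, $H$ has a component $F$ other than $K_1$ and $C_5$, and $F$ has minimum degree at least two. We choose $v$, an ordering $x_1,\dots,x_d$ of its neighbors, and $y_0$ as follows.
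\begin{itemize}
\item[(i)] If $F$ has two vertices at distance three, call them $v$ and $y_0$, and let $x_1$ lie on a shortest path between them.
\item[(ii)] Otherwise $F$ is not a cycle, since $F\ne C_3,C_4,C_5$. Let $v$ be a vertex of $F$ of degree $d\ge3$, and let $y_0\ne v$ be a neighbor of $x_3$.
\end{itemize}
Put $Y_i:=N_H(x_i)\less\{v\}$ for $i\in[d]$. These sets are non-empty. Because $H$ has no triangle or $4$-cycle, they are disjoint from each other and from $N_H[v]$. In both cases, $y_0\notin N_H[v]\cup Y_1$. For $i=1,\dots,d$ in turn, let $y_i$ be a neighbor of $y_{i-1}$ in $Y_i$ if there is one, and any vertex of $Y_i$ otherwise.

For each $i\in[d]$ we have $y_{i-1}\notin N_H[v]\cup Y_i$. So $x_i$ and $y_{i-1}$ are non-adjacent, and their common neighbors lie in $Y_i$. They have at most one, as $H$ has no $4$-cycle, and (c) follows. All that remains is to check that $y_0y_1$ is an edge and that $y_0\notin\{y_1,\dots,y_d\}$.

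In case (i), $y_0$ has a neighbor in $Y_1$ and belongs to no $Y_i$, so both statements hold. In case (ii), $F$ has diameter two, so $x_i$ and $y_{i-1}$ always have a common neighbor, which is $y_i$. Thus $y_0y_1$, $y_1y_2$ and $y_2y_3$ are edges, and $y_0\ne y_3$ because $H$ has no triangle. Finally, $y_0\ne y_i$ for $i\in[d]\less\{3\}$ because $y_0\in Y_3$.
\end{proof}

Let $W$ be the set of the $2d+2$ vertices in Claim~\ref{sequence}. By (a) and (b), the pairs
\[
\{v,x_1\},\ \{y_0,y_1\},\ \{x_2,y_2\},\ \dots,\ \{x_d,y_d\}
\]
partition $W$ into $d+1$ independent sets of $G$. Hence $k:=\chi(G\less W)\ge t-d-1$, and by~\eqref{e:ind}, $G\less W$ has a dominating $K_k$ minor $(T_1,\dots,T_k)$. Consider the sequence
\[
\big(\{x_d,y_{d-1}\},\ \dots,\ \{x_2,y_1\},\ \{x_1,y_0\},\ \{v\},\ T_1,\ \dots,\ T_k\big).
\]
By (c), each $\{x_i,y_{i-1}\}$ is an edge of $G$ that dominates all other vertices except possibly $y_i$, and $y_i$ lies in no later set of the sequence. By (a), $\{v\}$ dominates $V(G)\less W$ in $G$. The sequence is therefore a dominating clique minor of order $d+1+k\ge t$. It misses $y_d$, and this contradiction proves Theorem~\ref{t:spare}, and with it Theorem~\ref{t:main}.
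\end{proof}

\end{document}
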